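\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmax}{\R_{\max}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Per}{\operatorname{Per}}

\title[The optimal rank of tropical interpolation algebras]{The optimal rank of tropical interpolation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A formal max-plus polynomial is not determined by its values at scalars, but it may be determined by its values in a larger commutative algebra. We show that the least rank of an algebra which distinguishes all products of polynomials of degree at most $k$ is of order $k^3/\log k$. This answers a question of Zhou, who gave a linear lower bound and an exponential upper bound. Our upper bound comes from a separation theorem for the coefficients in a residue class, and our lower bound from the unit groups of finite idempotent semirings. We also prove a variant for evaluation at matrices, where the optimal size is of order $k^2$.
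\end{abstract}

\maketitle

\section{Introduction}

Let $\rmax$ denote the max-plus, or tropical, semiring: its elements are the real numbers and $-\infty$, its sum is $a\oplus b=\max(a,b)$, and its product is the usual addition. A {\em max-plus polynomial} is a formal sum $A=\bigoplus_{i\geq 0}a_iX^i$ in which all but finitely many coefficients $a_i\in\rmax$ equal $-\infty$. The product of two polynomials $A$ and $B$ has the coefficients
\begin{equation}\label{conv}
c_n=\max_{i+j=n}\,(a_i+b_j)\;.
\end{equation}

These polynomials appear in several contexts.

In max-plus linear algebra they are mostly regarded as functions of a scalar variable. Cuninghame-Green and Meijer~\cite{CM} showed that every such function splits into linear factors. However, the function only records the concave hull of the sequence $(a_i)$, see~\cite{BCOQ}. Formal polynomials behave quite differently, and factoring them is NP-hard~\cite{KR}.

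In discrete optimization, the coefficients of a product of polynomials of degree at most $k$ are the optimal values of a multiple-choice knapsack problem with weights at most $k$. The operation~\eqref{conv} is also a basic problem of fine-grained complexity~\cite{CMWW}.

The latter point of view led Zhou~\cite{Zhou} to look for a tropical counterpart of evaluation and interpolation, on which fast multiplication of ordinary polynomials rests. Since scalars do not suffice, one evaluates in a commutative $\rmax$-algebra $R$. It is called an {\em interpolation algebra} for a set $\mathcal S$ of polynomials if, for all $A,B\in\mathcal S$,
\[
\bigl(\forall \tau\in R,\ A(\tau)=B(\tau)\bigr)\implies A=B\;.
\]
The size of $R$ is measured by its (generating) {\em rank}, the least number of generators of $R$ as a semimodule over $\rmax$. Zhou, who uses the isomorphic min-plus convention, proved that the optimal rank for the polynomials of degree at most $n$ is $\lfloor n/2\rfloor+1$. In particular, no algebra of finite rank serves for all polynomials.

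He then considered the set $\cT_k$ of all finite products of polynomials of degree at most $k$, whose elements are said to have {\em tropical decomposition width} at most $k$. Their degrees are unbounded, and yet $\cT_k$ has an interpolation algebra of finite rank. Indeed, by a modular convexity theorem of~\cite{Zhou}, the coefficients of a polynomial of $\cT_k$ are concave along every residue class modulo $\operatorname{lcm}(1,\dots,k)$, so that the algebra of the cyclic group of this order can be used. If $\rho(k)$ denotes the least rank of an interpolation algebra for $\cT_k$, these results give
\[
\lfloor k/2\rfloor+1\leq\rho(k)\leq e^{(1+o(1))k}\;.
\]
Closing this gap is one of the open problems of~\cite{Zhou}, where it is also noted that a single cyclic group cannot give a polynomial bound. We know of no later improvement. Our main result determines the order of $\rho(k)$.

\begin{theorem}[Interpolation algebras]\label{main}
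There are constants $c,C>0$ such that, for all $k\geq2$,
\[
c\,\frac{k^3}{\log k}\leq\rho(k)\leq C\,\frac{k^3}{\log k}\;.
\]
\end{theorem}

The two inequalities are Theorems~\ref{upper} and~\ref{lower} below.

For the upper bound, we allow the modulus to depend on the coefficient to be recovered. Theorem~\ref{separation} shows that a modulus of order $k^2$ is then always enough. A product of $O(k/\log k)$ cyclic group algebras supplies all the moduli that are needed.

The lower bound concerns arbitrary commutative algebras, which need not be free as semimodules. We attach to such an algebra a finite set of periods, and show that its rank has to account separately for the periods divisible by different large primes. We then construct, for every prime $w$ of order $k$, two polynomials which can only be distinguished by a period that is a multiple of $w$ and has order at least $k^2$.

One may also evaluate polynomials at all square matrices of a given size. The same tools give the answer in this case, and it is smaller.

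\begin{theorem}[Matrices]\label{matrices}
The least $n$ such that the polynomials of $\cT_k$ are determined by their values at $n\times n$ matrices over $\rmax$ lies between $(1/4-o(1))k^2$ and $2003\,k^2$.
\end{theorem}

Several ingredients of the upper bound have a history. Maximizing over a residue class is the group relaxation of Gomory~\cite{Gomory}. The exchange of a subfamily with zero sum is the usual tool for proximity results in integer programming, see~\cite{EW}. Lemma~\ref{dense} is an elementary relative of the theorems of S\'ark\"ozy~\cite{Sarkozy} and Lev~\cite{Lev} on progressions in subset sums, and the way its common difference is chosen adapts the ``almost divisors'' of~\cite{GM,BW}. Results of this kind were applied to knapsack problems in~\cite{CLMZ}. Apart from the standard estimates recalled in the next section, all the proofs are given in full.

\section{Preliminaries}

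An {\em $\rmax$-algebra} is a commutative semiring $R$ with a unital homomorphism from $\rmax$ to $R$. We write $\lambda\odot s$ for the action of $\lambda\in\rmax$ on $s\in R$, so that $\lambda\odot(\lambda'\odot s)=(\lambda+\lambda')\odot s$, and we set $A(\tau):=\bigoplus_i a_i\odot\tau^i$. The addition of $R$ is idempotent. The relation $s\leq t\iff s\oplus t=t$ is an order which is compatible with sums and products. Operations on real numbers always have their usual meaning.

For $\ell\geq1$, let $C_\ell$ be the algebra which is free on $1,y,\dots,y^{\ell-1}$ as a semimodule, with $y^\ell=1$. For $\sigma\in\R$, the coefficient of $y^i$ in $A((-\sigma)\odot y)$ is
\begin{equation}\label{eval}
\max_{j\equiv i\ (\mathrm{mod}\ \ell)}\,(a_j-\sigma j)\;.
\end{equation}
A finite product $\prod_{\ell\in\Lambda}C_\ell$ has rank at most $\sum_{\ell\in\Lambda}\ell$, and polynomials are evaluated in it componentwise.

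\begin{example}
The polynomials $0\oplus X^2$ and $0\oplus X\oplus X^2$ take the same value $\max(0,2\lambda)$ at every scalar $\lambda$. Their values at $y\in C_2$ are $1$ and $1\oplus y$.
\end{example}

If $S$ is a finite family of integers, repetitions being allowed, its {\em total} is the sum of its members, and $\Sigma(S)$ is the set of totals of its subfamilies.

We shall use Chernoff's bound: a binomial random variable with mean $m$ is at most $(1-\delta)m$ with probability at most $e^{-\delta^2m/2}$. From number theory we need the prime number theorem, Mertens' estimates~\cite{MV}
\[
\prod_{p\leq z}\Bigl(1-\frac1p\Bigr)^{-1}=O(\log z)\;,\qquad \sum_{p\leq z}\frac{\log p}{p-1}=O(\log z)\;,
\]
and the upper bound sieve~\cite{HR} in the following form: uniformly for $z\geq2$ and $x>0$,
\begin{equation}\label{sieve}
\#\{m\mid 1<m\leq x,\ m\text{ has no prime factor less than }z\}=O(x/\log z)\;.
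\end{equation}

\section{Separation in residue classes}

We begin with two lemmas on subset sums. The first one is classical.

\begin{lemma}\label{residues}
Let $a\geq1$, and let $S$ be a finite family of integers. Assume that, for every divisor $d>1$ of $a$, at least $d-1$ members of $S$ are not divisible by $d$. Then $\Sigma(S)$ meets every residue class modulo $a$.
\end{lemma}

\begin{proof}
The translations which preserve the image of $\Sigma(S)$ in $\Z/a\Z$ form a subgroup $d\Z/a\Z$, where $d$ divides $a$. We must show that $d=1$.

Suppose that $d>1$. The image $\Sigma'$ of $\Sigma(S)$ in $\Z/d\Z$ is preserved by no nonzero translation. Take members $s_1,\dots,s_{d-1}$ of $S$ which are not divisible by $d$, and let $\Sigma_j\subset\Z/d\Z$ be the set of subset sums of $s_1,\dots,s_j$. Since $\Sigma'$ is a union of translates of $\Sigma_j$, no nonzero translation preserves $\Sigma_j$. Hence $\Sigma_{j+1}=\Sigma_j\cup(\Sigma_j+s_{j+1})$ is strictly larger than $\Sigma_j$ for $j<d-1$. It follows that $\Sigma_{d-1}=\Z/d\Z$, which is preserved by every translation, a contradiction.
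\end{proof}

\begin{lemma}\label{dense}
Let $S$ be a finite family of integers in $[1,k]$ with total $T\geq2000k^2$. Then there is an integer $g\in[1,k]$ with the following property. If $S'$ is obtained from $S$ by deleting fewer than $g$ members, then $\Sigma(S')$ contains every multiple of $g$ in $[T/4,2T/3]$.
\end{lemma}

\begin{proof}
Let $N(d)$ be the number of members of $S$ which are not divisible by $d$. Since $N(1)=0$, there is a largest $g\in[1,k]$ such that $N(g)\leq300g$.

Given $S'$, keep only its members which are divisible by $g$, and divide them by $g$. We obtain a family $S''$ of integers in $[1,k/g]$, with total $U$, say. At most $301k$ members of $S$ have been discarded, so $T\geq gU\geq T-301k^2\geq 5T/6$. It is therefore enough to show that $\Sigma(S'')$ contains every integer $u\in[U/5,4U/5]$.

For $2\leq d\leq k/g$, the maximality of $g$ shows that the number of members of $S''$ which are not divisible by $d$ is at least
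\[
N(dg)-N(g)-g\geq g\,(300(d-1)-1)\geq100d\;.
\]
Give the members of $S''$ independent uniformly random colours from a set of ten. By Chernoff's bound, a given colour class contains fewer than $d$ non-multiples of $d$ with probability at most $e^{-4d}$. As $10\sum_{d\geq2}e^{-4d}<1$, there is a colouring in which every class satisfies the hypothesis of Lemma~\ref{residues} for all $a\leq k/g$. Let $S_1$ and $S_2$ be two classes with the smallest totals. Together they have total at most $U/5$.

Add the remaining members of $S''$ to $S_1$, one at a time, until its total is at least $U/5$, and add the rest to $S_2$. This gives a partition of $S''$ into families $S_1^+\supset S_1$ and $S_2^+\supset S_2$. Their totals $U_1,U_2$ are at most $4U/5$, because $U/5\leq U_1\leq U/5+k/g$.

When a member $a$ is added to a family containing $S_1$ or $S_2$, the number of subset sums grows by at least $a$. Indeed, each residue class modulo $a$ contains a largest subset sum, and adding $a$ to it produces a new one. Hence
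\[
|\Sigma(S_1^+)|+|\Sigma(S_2^+)|\geq 4U/5+2\;.
\]
The sets $\Sigma(S_1^+)\subset[0,U_1]$ and $u-\Sigma(S_2^+)\subset[u-U_2,u]$ lie in a common interval of length $\max(U_1,U_2,u,U-u)\leq4U/5$. So they intersect, which means that $u\in\Sigma(S'')$.
\end{proof}

We can now prove the separation theorem. It says that a point lying above the $i$-th coefficient of a polynomial of $\cT_k$ is separated by a line from all the distant coefficients in a suitable residue class.

\begin{theorem}\label{separation}
Let $A\in\cT_k$, let $i\geq0$, and let $\theta>a_i$ be a real number. Then there exist an integer $g\in[1,k]$ and $\sigma\in\R$ such that
\[
\bigl(j\equiv i\ (\mathrm{mod}\ g)\ \text{ and }\ |j-i|\geq2002k^2\bigr)\implies a_j<\theta+\sigma(j-i)\;.
\]
\end{theorem}

\begin{proof}
Only the indices $j$ for which $a_j$ is finite matter. If there is no such index with $j\leq i-1000k^2$, take $g=1$ and $\sigma$ large. If there is none with $j\geq i+1000k^2$, take $g=1$ and $-\sigma$ large. From now on we exclude these two cases.

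Write $A$ as a product of $N$ polynomials of degree at most $k$, and let $f_\nu(0),\dots,f_\nu(k)$ be the coefficients of the $\nu$-th factor. For $x\in\{0,\dots,k\}^N$, set $|x|:=\sum_\nu x_\nu$ and $F(x):=\sum_\nu f_\nu(x_\nu)$, so that $a_j=\max_{|x|=j}F(x)$. Given $\alpha\in\R$, we say that $z$ is {\em $\alpha$-optimal} if $F(z)$ is finite and
\begin{equation}\label{opt}
f_\nu(z_\nu)\geq f_\nu(\xi)+\alpha(z_\nu-\xi)\qquad\text{for all $\nu$ and all $\xi\in\{0,\dots,k\}$}\;.
\end{equation}

List the edges of the concave hulls of $f_1,\dots,f_N$ in order of nonincreasing slope. Start from the vector of the lowest exponents of the factors, and traverse these edges in turn. We obtain an increasing chain of vectors which ends at the vector of the degrees. Each of them is $\alpha$-optimal for some $\alpha$, and two consecutive ones differ in a single coordinate. Therefore, there are an $\alpha$-optimal vector $z$ and a $\beta$-optimal vector $z'\geq z$ such that
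\[
1000k^2\leq i-|z|<1000k^2+k\;,\qquad 1000k^2\leq|z'|-i<1000k^2+k\;.
\]
Comparing $z$ and $z'$ by~\eqref{opt} in both directions gives $\alpha\geq\beta$. The nonzero entries of $z'-z$ form a family $S$ with total $T\in[2000k^2,2002k^2]$. Let $g$ be given by Lemma~\ref{dense}, and set $\sigma:=(\alpha+\beta)/2$. We shall prove that $a_j\leq a_i+\sigma(j-i)$ for all the indices $j$ in the statement.

Suppose first that $j\leq i-2002k^2$, and choose $x$ with $|x|=j$ and $F(x)=a_j$. Let $J$ be a maximal set of indices such that
\[
\sum_{\nu\in J}(z_\nu-x_\nu)\equiv0\pmod g\;.
\]
Any $g$ integers contain a nonempty subfamily whose total is divisible by $g$, so fewer than $g$ indices lie outside $J$. Let $x'$ agree with $z$ on $J$ and with $x$ elsewhere. Then $|x'|\equiv j\equiv i \pmod g$, and $|x'|$ differs from $|z|$ by at most $k^2-k$. Hence $t:=i-|x'|$ is a multiple of $g$ in $[999k^2,1001k^2]$. By Lemma~\ref{dense}, there is $J'\subset J$ with $\sum_{\nu\in J'}(z'_\nu-z_\nu)=t$. Let $x''$ agree with $z'$ on $J'$ and with $x'$ elsewhere. Then $|x''|=i$, and~\eqref{opt} gives
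\[
a_i\geq F(x'')\geq F(x')+\beta t\geq a_j+\alpha(i-j-t)+\beta t\geq a_j+\sigma(i-j)\;,
\]
where the last inequality holds because $\alpha\geq\beta$ and $t\leq(i-j)/2$.

If $j\geq i+2002k^2$, we exchange the roles of $z$ and $z'$. We first replace $x$ by $z'$ on all but fewer than $g$ coordinates, obtaining a vector $x'$ for which $t:=|x'|-i$ is a multiple of $g$ in $[999k^2,1001k^2]$. We then replace $z'$ by $z$ on some of these coordinates, so as to lower the sum by exactly $t$. This gives
\[
a_i\geq a_j-\beta(j-i-t)-\alpha t\geq a_j-\sigma(j-i)\;.\qedhere
\]
\end{proof}

\begin{corollary}\label{cyclic}
Let $A,B\in\cT_k$ be distinct. Then there exist an integer $g\in[1,k]$ and $\sigma\in\R$ such that $A$ and $B$ take different values at $(-\sigma)\odot y\in C_\ell$, for every multiple $\ell$ of $g$ with $\ell\geq2002k^2$.
\end{corollary}

\begin{proof}
We may assume that $b_i>a_i$ for some $i$. Apply Theorem~\ref{separation} to $A$ with $\theta=b_i$. The quantity~\eqref{eval} is then smaller than $b_i-\sigma i$ for $A$, and it is at least $b_i-\sigma i$ for $B$.
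\end{proof}

Taking one modulus for each $g$ already shows that $\rho(k)=O(k^3)$. To save a logarithm, we let each modulus serve several values of $g$.

\begin{lemma}\label{cover}
For $k\geq2$, there is a set of $O(k/\log k)$ integers in $[1,k^2]$ which contains a multiple of every integer in $[1,k]$.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. Let $L:=\log_2k$ and $I_b:=[2^b,2^{b+1})$. A set of $n$ integers of $I_b$ can be split into at most $1+4n(b+1)/L$ {\em blocks}, each having at most $1+\lfloor L/(4(b+1))\rfloor$ elements. If $\hat u$ denotes the product of the block containing $u$, then $u$ divides $\hat u$ and $\hat u\leq2k^{1/4}u$.

Call a positive integer {\em smooth} if it has no prime factor greater than $L$. In every $I_b$ we split into blocks the smooth integers and, separately, the primes greater than $L$. The number of blocks of primes in $I_b$ is $O(2^b/L)$, since $I_b$ contains $O(2^b/(b+1))$ primes and there is no such block unless $2^{b+1}>L$.

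Let $r$ have no prime factor less than or equal to $L$. Set $r^*:=1$ if $r=1$, and $r^*:=\hat r$ if $r$ is prime. Otherwise, write $r=q_1q_2m$, where $q_1\leq q_2$ are the two smallest prime factors of $r$ counted with multiplicity, and set $r^*:=\hat q_1\hat q_2m$. We claim that, for $1\leq x\leq k$, the integers $r\leq x$ give $O(1+x/L)$ values of $r^*$. The primes give $\sum_{2^b\leq x}O(2^b/L)=O(x/L)$ values. For composite $r$, let $q_1\in I_{b_1}$ and $q_2\in I_{b_2}$. The number of values with $m=1$ is at most
\[
\sum_{2^{b_1+b_2}\leq x}O\Bigl(\frac{2^{b_1+b_2}}{L^2}\Bigr)=O\Bigl(\frac xL\Bigr)\;.
\]
If $m>1$, then $m\leq x/2^{b_1+b_2}$ and $m$ has no prime factor less than $2^{b_2}$. By~\eqref{sieve}, the number of these values is at most
\[
\sum_{1\leq b_1\leq b_2\leq L}O\Bigl(\frac{2^{b_1+b_2}}{L^2}\cdot\frac{x}{2^{b_1+b_2}\,b_2}\Bigr)=O\Bigl(\frac xL\Bigr)\;.
\]
This proves the claim.

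Every $g\leq k$ is a product $sr$, with $s$ smooth and $r$ as above. It divides $\hat s\,r^*$, and $\hat s\,r^*\leq8k^{7/4}\leq k^2$. If $n_b$ is the number of smooth integers in $I_b$, the number of values taken by $\hat s\,r^*$ is at most
\begin{multline*}
\sum_{0\leq b\leq L}\Bigl(1+\frac{4n_b(b+1)}{L}\Bigr)\,O\Bigl(1+\frac{k}{2^bL}\Bigr)\\
=O\Bigl(L+\frac kL+\sum_{0\leq b\leq L}n_b+\frac{k}{L^2}\sum_{s\text{ smooth}}\frac{1+\log s}{s}\Bigr)\;.
\end{multline*}
This is $O(k/L)$, because
\[
\sum_{0\leq b\leq L}n_b\leq\sqrt{2k}\prod_{p\leq L}(1-p^{-1/2})^{-1}=\sqrt k\;e^{O(\sqrt L)}
\]
and, by Mertens' estimates,
\[
\sum_{s\text{ smooth}}\frac{1+\log s}{s}=\prod_{p\leq L}\Bigl(1-\frac1p\Bigr)^{-1}\cdot\Bigl(1+\sum_{p\leq L}\frac{\log p}{p-1}\Bigr)=O(\log^2L)\;.\qedhere
\]
\end{proof}

\begin{theorem}\label{upper}
For $k\geq2$, the set $\cT_k$ has an interpolation algebra of rank $O(k^3/\log k)$.
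\end{theorem}

\begin{proof}
Replace every integer given by Lemma~\ref{cover} by its least multiple which is at least $2002k^2$. We obtain a set $\Lambda$ of $O(k/\log k)$ integers in $[2002k^2,2003k^2]$ which contains a multiple of every $g\leq k$. By Corollary~\ref{cyclic}, $\prod_{\ell\in\Lambda}C_\ell$ is an interpolation algebra for $\cT_k$.
\end{proof}

\section{Periods of an algebra and lower bounds}

Let $R$ be an $\rmax$-algebra which is generated as a semimodule by $r_1,\dots,r_\mu$, with $\mu\geq1$. Write $s\preceq t$ if $s\leq\lambda\odot t$ for some $\lambda\in\R$. This preorder is compatible with sums and products. Identifying $s$ and $t$ when $s\preceq t\preceq s$, we obtain a commutative semiring $K$ with idempotent addition, whose order is the one induced by $\preceq$. We call the classes of $r_1,\dots,r_\mu$ the {\em generators} of $K$. Every element of $K$ is a sum of generators, so $K$ is finite.

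Fix an integer $\omega\geq1$ such that $s^{2\omega}=s^\omega$ for all $s\in K$. For $s\in K$, let $\pi(s)$ be the least $\pi\geq1$ such that $s^{\omega+\pi}=s^\omega$. We say that $e\in K$ is {\em local} if $e$ is nonzero, $e^2=e$, and $e$ is not the sum of two elements of $eK\setminus\{e\}$. In that case, $G_e$ denotes the group of invertible elements of the semiring $eK$, whose identity is $e$.

\begin{lemma}\label{local}
The following properties hold.
\begin{itemize}
\item[(i)] Every $f\in K$ with $f^2=f$ is a sum, possibly empty, of local elements $e$ such that $ef=e$.
\item[(ii)] Let $e$ be local and $u\in G_e$. If $u=e(s_1\oplus\dots\oplus s_m)$, then $u=es_j$ for some $j$. In particular, $|G_e|\leq\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use induction on $f$ in the finite ordered set $K$. If $f$ is neither zero nor local, then $f=a\oplus b$ with $a,b\in fK$ and $a,b<f$. As $a^2\leq af=a$, the powers of $a$ decrease, and so do those of $b$. Every term in the expansion of $(a\oplus b)^{2\omega}$ is therefore at most $a^\omega$ or at most $b^\omega$, whence $f=a^\omega\oplus b^\omega$. Both summands are idempotent, belong to $fK$, and are smaller than $f$, so the induction hypothesis applies to them.

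(ii) If $v$ is the inverse of $u$, then $e=\bigoplus_jves_j$. Since $e$ is local, $e=ves_j$ for some $j$, and so $u=es_j$. Writing $u=eu$ and expanding the second factor as a sum of generators, we see that $u=eq$ for some generator $q$. Hence $|G_e|\leq\mu$.
\end{proof}

A priori, $\pi(q)$ could be as large as the order of a permutation of $\mu$ letters. The next lemma shows that the units are represented by generators for which it is small.

\begin{lemma}\label{generator}
Let $e$ be local and $u\in G_e$. Then there is a generator $q$ such that $eq=u$ and $\pi(q)\leq\mu$. The order of $u$ divides $\pi(q)$.
\end{lemma}

\begin{proof}
Among the generators $q$ with $eq=u$, choose one for which $f:=q^\omega$ is minimal. We have $ef=u^\omega=e$. By Lemma~\ref{local}, there is a local element $e'\leq f$ such that $e'f=e'$ and $ee'=e$. Then $u=e(e'q)$, so Lemma~\ref{local}(ii) gives a generator $q'\leq e'q$ with $eq'=u$. It satisfies
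\[
(q')^\omega\leq(e'q)^\omega=e'\leq f\;.
\]
By minimality, $f=e'$, so $f$ is local. The element $fq$ belongs to $G_f$ and has order $\pi(q)$, and thus $\pi(q)\leq|G_f|\leq\mu$. Finally, multiplying $q^{\omega+\pi(q)}=q^\omega$ by $e$ gives $u^{\pi(q)}=e$.
\end{proof}

We define the set of {\em periods} $\Per(R)$ as the set of orders of the elements of the groups $G_e$, where $e$ ranges over the local elements of $K$. It is contained in $[1,\mu]$, and it controls the powers of all the elements of $R$ at once.

\begin{proposition}\label{domination}
There are an integer $n_0\geq\mu$ and a real number $\kappa>0$ such that, for all $n\geq n_0$ and all $\tau\in R$,
\[
\tau^n\leq\kappa\odot\bigoplus_{\ell\in\Per(R)}\bigl(\tau^{n-\ell}\oplus\tau^{n+\ell}\bigr)\;.
\]
\end{proposition}

\begin{proof}
Set $N:=\omega+\mu$. Let $r$ be one of $r_1,\dots,r_\mu$, and let $q$ be its class in $K$. Write $q^\omega=\bigoplus_\nu e_\nu$ as in Lemma~\ref{local}(i), so that $q^N=\bigoplus_\nu e_\nu q^N$. Since $(e_\nu q)^\omega=e_\nu$, the element $e_\nu q$ lies in $G_{e_\nu}$. Let $\ell_\nu\in\Per(R)$ be its order. As $N-\ell_\nu\geq\omega$, for both signs we have
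\[
e_\nu q^N=e_\nu q^{N\pm\ell_\nu}\leq q^\omega q^{N\pm\ell_\nu}=q^{N\pm\ell_\nu}\;.
\]
Lifting these relations to $R$, we find elements $s_\nu\in R$ and $\kappa>0$ such that
\[
r^N\leq\bigoplus_\nu s_\nu\;,\qquad s_\nu\leq\kappa\odot r^{N-\ell_\nu}\;,\qquad s_\nu\leq\kappa\odot r^{N+\ell_\nu}\;.
\]
We may take the same $\kappa$ for $r_1,\dots,r_\mu$.

Suppose that $t\odot r\leq\tau$ for some $t\in\R$, and choose the sign so that $\pm t\geq0$. Then $Nt\leq(N\pm\ell_\nu)t$, and so
\begin{equation}\label{power}
(t\odot r)^N\leq\kappa\odot\bigoplus_\nu(t\odot r)^{N\pm\ell_\nu}\leq\kappa\odot\bigoplus_{\ell\in\Per(R)}\bigl(\tau^{N-\ell}\oplus\tau^{N+\ell}\bigr)\;.
\end{equation}
Every $\tau\in R$ is a sum of at most $\mu$ such terms $t\odot r$. If $n\geq n_0:=\mu N$, each monomial in the expansion of $\tau^n$ contains one of these terms at least $N$ times. Since $R$ is commutative, the monomial is at most $(t\odot r)^N\tau^{n-N}$, and we conclude by~\eqref{power}.
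\end{proof}

We next construct the polynomials which are hard to distinguish.

\begin{lemma}\label{pair}
Let $w\geq7$ be odd, and let $D\geq1$ be an integer. Then there exist $A,B\in\cT_{2w}$ and $i\geq D$ such that:
\begin{itemize}
\item[(i)] $a_i>b_i$, and $a_j=b_j$ for all $j\neq i$;
\item[(ii)] $\min(b_{i-\ell},b_{i+\ell})\geq a_i+1$ for every integer $\ell\in[1,D]$ which is not divisible by $w$ or is smaller than $w(w-3)$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $h:=(w-3)/2\geq2$ and $M:=D+h+1$. Consider the Laurent polynomials
\[
P:=\bigoplus_{|p|\leq M}(-p^2)X^{pw}\;,\qquad Y:=\bigoplus_{|c|\leq h}X^{c(w-1)}\;,\qquad W:=\bigoplus_{|t|\in\{h,h+1,w\}}\gamma_tX^t\;,
\]
where
\[
\gamma_{\pm h}:=0\;,\qquad\gamma_{\pm(h+1)}:=M^2\;,\qquad\gamma_{\pm w}:=-h^2\;.
\]
Set also $\gamma_0:=1-h^2$, and define $B:=PYW$ and $A:=PY(W\oplus\gamma_0X^0)$.

Up to monomial factors, $P$ is the product of the binomials $0\oplus(-2p-1)X^w$ for $-M\leq p<M$, the factor $Y$ is $(0\oplus X^{w-1})^{2h}$, and the last factors of $A$ and $B$ have degree $2w$. So $A$ and $B$ belong to $\cT_{2w}$ after multiplication by any large power of $X$, and it suffices to check (i) and (ii) for the Laurent polynomials, with $i=0$.

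A term of the expanded product is indexed by a triple $(p,c,t)$. It has
\[
\text{exponent }\ w(p+c)+t-c\qquad\text{and}\qquad\text{coefficient }\ \gamma_t-p^2\;.
\]
The terms of $B$ are those with $t\neq0$. Changing all three signs reverses the exponent and preserves the coefficient.

(i) If $t=\pm(h+1)$, then $1\leq|t-c|\leq w-2$. Hence the triples with exponent $0$ are $(0,0,0)$, $\pm(-h,h,h)$ and $\pm(-1,0,w)$, which gives $a_0=1-h^2$ and $b_0=-h^2$.

It remains to show that every term $(p,c,0)\neq(0,0,0)$ is dominated by a term of $B$ with the same exponent. By symmetry, we may assume that $p>0$, or that $p=0$ and $c>0$. In the first case we use $(p-1,c,w)$, whose coefficient is $-h^2-(p-1)^2\geq\gamma_0-p^2$. In the second case we use $(h+1,c-h-1,-h-1)$, whose coefficient is $M^2-(h+1)^2\geq0$.

(ii) If $\ell=mw$ with $1\leq m<2h$, the term $(m-h,h,h)$ shows that
\[
b_\ell\geq-(h-1)^2\geq a_0+1\;.
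\]
Assume now that $w$ does not divide $\ell$. For $t=\pm(h+1)$ and $|c|\leq h$, the difference $t-c$ takes all the values $\pm1,\dots,\pm(w-2)$, so we can make it congruent to $\ell$ modulo $w$. The exponent equals $\ell$ for $p=(\ell-t+c)/w-c$, and $|p|\leq M$. Hence $b_\ell\geq0\geq a_0+1$. In both cases $b_{-\ell}=b_\ell$.
\end{proof}

\begin{corollary}\label{period}
If $R$ is an interpolation algebra for $\cT_k$ and $w\in[7,k/2]$ is odd, then $\Per(R)$ contains a multiple of $w$ which is at least $w(w-3)$.
\end{corollary}

\begin{proof}
Suppose not, and take $A$, $B$ and $i$ as in Lemma~\ref{pair}, with $D=\mu$. Let $n_0$ and $\kappa$ be as in Proposition~\ref{domination}. The set $\cT_k$ is stable under multiplication by $X$, and under the automorphism of $\rmax[X]$ which replaces each coefficient $a$ by $\kappa a$. So we may assume that $i\geq n_0$, and that $b_{i\pm\ell}\geq a_i+\kappa$ for all $\ell\in\Per(R)$. Proposition~\ref{domination} then gives $a_i\odot\tau^i\leq B(\tau)$ for all $\tau\in R$. Since $A=B\oplus a_iX^i$, the distinct polynomials $A$ and $B$ agree on $R$, a contradiction.
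\end{proof}

\begin{theorem}\label{lower}
There is a constant $c>0$ such that, for $k\geq2$, every interpolation algebra for $\cT_k$ has rank at least $c\,k^3/\log k$.
\end{theorem}

\begin{proof}
Let $R$ be such an algebra, of rank $\mu$. We may assume that $k>256$ and $\mu\leq k^3$.

Let $w$ be a prime in $(k/4,k/2]$. By Corollary~\ref{period}, there are a local element $e$ and $u\in G_e$ whose order $\ell$ is a multiple of $w$ and is at least $w(w-3)$. The powers $u^j$, where $1\leq j\leq\ell$ and $w$ does not divide $j$, are at least $(w-1)(w-3)$ distinct elements of $G_e$, and each of them has order divisible by $w$. Applying Lemma~\ref{generator} to them, we find at least $(w-1)(w-3)$ distinct generators $q$ such that $\pi(q)\leq k^3$ and $w$ divides $\pi(q)$.

Since $(k/4)^4>k^3$, a given generator is obtained in this way for at most three primes $w$. Therefore
\[
3\mu\geq\sum_{\substack{k/4<w\leq k/2\\ w\text{ prime}}}(w-1)(w-3)\;,
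\]
and the prime number theorem completes the proof.
\end{proof}

Theorem~\ref{main} is now proved. For matrices, the argument which adds up the contributions of the different primes does not apply, and only the largest period matters.

\begin{proof}[Proof of Theorem~\ref{matrices}]
Let $A,B\in\cT_k$ be distinct. By Corollary~\ref{cyclic}, they differ at $(-\sigma)\odot y\in C_\ell$ for some $\sigma$ and some $\ell\leq2003k^2$. Sending $y$ to the max-plus permutation matrix of an $\ell$-cycle embeds $C_\ell$ in the $\ell\times\ell$ matrices. Padding with entries $-\infty$, we obtain a matrix of size $2003k^2$ at which $A$ and $B$ differ.

Conversely, let $k\geq14$, let $w$ be the largest odd integer not exceeding $k/2$, and let $n<w(w-3)$. Take $A$, $B$ and $i$ as in Lemma~\ref{pair}, with $D=n$. If $Z$ is an $n\times n$ matrix, an entry of $Z^i$ is the maximal weight of a walk of length $i$ between two given nodes. As $i\geq n$, such a walk contains a closed subwalk of some length $\ell\in[1,n]$. Either deleting this subwalk or traversing it twice does not decrease the weight. Hence
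\[
Z^i\leq\bigoplus_{1\leq\ell\leq n}\bigl(Z^{i-\ell}\oplus Z^{i+\ell}\bigr)\;,
\]
so that $a_i\odot Z^i\leq B(Z)$ and $A(Z)=B(Z)$. It remains to note that $w(w-3)=(1/4-o(1))k^2$.
\end{proof}

\begin{example}
Take $w=7$ and $D=27$ in Lemma~\ref{pair}, so that $h=2$ and $M=30$. We obtain two polynomials of $\cT_{14}$ which differ in a single coefficient, $a_i=-3$ and $b_i=-4$. By the previous proof, they agree at every matrix of size at most $27$. On the other hand, a term of $B$ with exponent $i+28m$ has either $t=\pm2$ and coefficient $-(4m\mp2)^2$, or $t=\pm7$ and coefficient at most $-4$. So, for $\ell=28$ and $\sigma=0$, the quantity~\eqref{eval} equals $-3$ for $A$ and $-4$ for $B$. The permutation matrix of a $28$-cycle therefore distinguishes them.
\end{example}

\end{document}
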